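\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Morse index and size of solutions]{Morse index and size of solutions to a non-local Gelfand-Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions of arbitrary Morse index to
$$\fl u=e^u,\qquad 0<s\le1,\quad n>2s.$$
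When the logarithmic singular solution is unstable, and only then, we show that the Cwikel-Lieb-Rozenblum inequality can be reversed for all entire solutions: the Morse index in a ball controls $\int e^{\frac{n}{2s}u}$ over half that ball, linearly and with a universal constant. In the same range, every bounded solution of the Gelfand problem in any bounded open set satisfies $\|u\|_{L^\infty}\le C(n,s)(1+\ind(u))$.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the relation between the size and the Morse index of solutions to the non-local Gelfand-Liouville equation
\begin{equation}\label{eq}
\fl u=e^u\quad\text{in}\quad\Rn,
\end{equation}
where $0<s\le1$ and $n>2s$. The operator $\fl$ has symbol $|\xi|^{2s}$. For $s<1$ its bilinear form is
$$\E(\vp,\psi)=\frac{c_{n,s}}2\int_{\Rn}\int_{\Rn}\frac{(\vp(x)-\vp(y))(\psi(x)-\psi(y))}{|x-y|^{n+2s}}\,dxdy,$$
and for $s=1$ it is $\int\nabla\vp\cdot\nabla\psi$. We write $[\vp]^2=\E(\vp,\vp)$. By a solution of \eqref{eq} we mean a distributional solution with $u,e^u\in L^1_{\rm loc}(\Rn)$ and, if $s<1$, with $\int|u|(1+|x|)^{-n-2s}dx<\infty$.

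The Morse index $\ind(u;U)$ of $u$ in an open set $U$ is the supremum of the dimensions of the subspaces of $C_c^\infty(U)$ on which
\begin{equation}\label{Q}
Q_u(\vp):=[\vp]^2-\int e^u\vp^2dx
\end{equation}
is negative definite. Thus $u$ is stable in $U$ when $\ind(u;U)=0$.

Two constants govern the problem:
$$A_{n,s}=2^{2s}\frac{\Gamma(\frac n2)\Gamma(1+s)}{\Gamma(\frac{n-2s}2)},\qquad \Lambda_{n,s}=2^{2s}\frac{\Gamma^2(\frac{n+2s}4)}{\Gamma^2(\frac{n-2s}4)}.$$
The function $u_{n,s}(x)=-2s\log|x|+\log A_{n,s}$ solves \eqref{eq}, and $\Lambda_{n,s}$ is the best constant in Hardy's inequality. So $u_{n,s}$ is unstable exactly when
\begin{equation}\label{cond}
A_{n,s}>\Lambda_{n,s}.
\end{equation}
Given that $n>2s$, this holds in the following cases and in no others (see \cite{RO}):
\begin{enumerate}
\item[(1).] $n\le7$;
\item[(2).] $n=8$ and $s>0.28206\ldots$;
\item[(3).] $n=9$ and $s>0.63237\ldots$.
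\end{enumerate}

For $s=1$ and $3\le n\le9$, Farina \cite{Fa} and Dancer-Farina \cite{DF} showed that no solution of \eqref{eq} is stable, or even stable outside a compact set. Hyder-Yang \cite{HY} extended this to $s<1$ in the whole range \eqref{cond}, by means of a monotonicity formula and a blow-down analysis. The regularity of stable solutions was studied in \cite{ROS,RO,HY2}. Recently Xiao \cite{X} proved H\"older estimates for stable solutions under \eqref{cond}, for all non-negative convex nonlinearities; the case $s=1$ is due to Cabr\'e-Figalli-Ros-Oton-Serra \cite{CFRS}.

A main purpose of such Liouville theorems is to bound solutions in terms of their Morse index. This program goes back to Bahri-Lions \cite{BL} for subcritical equations, where explicit bounds were later found by Yang \cite{Y}. For supercritical equations with $s=1$, Dancer \cite{D}, Dancer-Farina \cite{DF} and Figalli-Zhang \cite{FZ} proved, under assumptions on the domain, that a bound on the index implies some bound on the solution. Their proofs are by contradiction and give no rate.

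In the opposite direction there is a classical estimate. The Cwikel-Lieb-Rozenblum (CLR) inequality, valid for $0<s<\frac n2$ (see \cite{Cw,Fr}), states that for every potential $V\ge0$ the index of the form $[\vp]^2-\int V\vp^2$ on $C_c^\infty(\Rn)$ is at most
\begin{equation}\label{CLR}
C(n,s)\int_{\Rn}V^{\frac n{2s}}dx.
\end{equation}
For general potentials nothing like a converse holds, as the Hardy potential shows. Our first result is that the converse does hold for $V=e^u$.

\begin{theorem}\label{th1}
Assume \eqref{cond}. There are $c,C>0$, depending only on $n$ and $s$, such that every solution $u$ of \eqref{eq} satisfies, for all $R>0$,
\begin{equation}\label{main}
c\,\ind(u;B_R)\le\int_{B_R}e^{\frac n{2s}u}dx\le C\big(1+\ind(u;B_{2R})\big).
\end{equation}
Moreover,
\begin{equation}\label{main2}
\operatorname*{ess\,sup}_{B_{R/2}}u+2s\log R\le C\big(1+\ind(u;B_{2R})\big),\qquad
\liminf_{R\to\infty}\frac{\ind(u;B_R)}{\log R}\ge c.
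\end{equation}
\end{theorem}

Condition \eqref{cond} is necessary: if it fails, then $u_{n,s}$ has index zero and violates \eqref{main} and \eqref{main2}. Although the operator is non-local, these estimates contain no tail term. The last one turns the non-existence of solutions with finite index into a growth rate for the index.

Next we consider the Gelfand problem in a bounded open set $\Omega\subset\Rn$:
\begin{equation}\label{dir}
\fl u=\lambda e^u\quad\text{in }\Omega,\qquad u=0\quad\text{in }\Rn\setminus\Omega,\qquad\lambda>0.
\end{equation}
Let $\Dm(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm $[\,\cdot\,]$. Solutions of \eqref{dir} are weak solutions in $\Dm(\Omega)\cap L^\infty(\Omega)$, and $\ind(u)$ denotes the index of $[\vp]^2-\lambda\int e^u\vp^2$ on $C_c^\infty(\Omega)$.

\begin{theorem}\label{th2}
Assume \eqref{cond}. There are $c,C>0$, depending only on $n$ and $s$, such that for every bounded open set $\Omega$ and every solution $(\lambda,u)$ of \eqref{dir},
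\begin{equation}\label{dir1}
c\,\ind(u)\le\int_\Omega(\lambda e^u)^{\frac n{2s}}dx\le C\big(\ind(u)+\lambda^{\frac n{2s}}|\Omega|\big)
\end{equation}
and
\begin{equation}\label{dir2}
\|u\|_{L^\infty(\Omega)}\le C\big(1+\ind(u)\big).
\end{equation}
\end{theorem}

No regularity or convexity of $\Omega$ is required, and the constant in \eqref{dir2} depends neither on $\Omega$ nor on $\lambda$. To our knowledge \eqref{dir2} is new also for $s=1$, and for $s<1$ even the qualitative statement that bounded index implies boundedness was not known.

For $s=1$ the rates in \eqref{main2} and \eqref{dir2} are optimal. Indeed, the radial entire solution $U$ satisfies $U=-2\log|x|+O(1)$ at infinity \cite{JL}, so $\ind(U;B_R)\le C\log R$ by \eqref{CLR}. The functions $U(Rx)-U(Re_1)$ solve \eqref{dir} in $B_1$, have the same index, and have height $2\log R+O(1)$.

Theorem \ref{th2} gives a quantitative form, in arbitrary domains, of the oscillation of the solution branch found by Joseph-Lundgren \cite{JL} in the ball and by Dancer-Farina \cite{DF} in other domains when $s=1$.

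\begin{corollary}\label{cor}
Assume \eqref{cond}, let $\Omega\ne\emptyset$ be bounded and open, and let $\mathcal C$ be the connected component of $(0,0)$ in the set of solutions of \eqref{dir} with $\lambda\ge0$. For every $k\ge1$ there is $(\lambda_k,u_k)\in\mathcal C$ at which the $k$-th eigenvalue of $\fl-\lambda_ke^{u_k}$ in $\Omega$ vanishes, and $\|u_k\|_{L^\infty}\le C(n,s)k$. In particular $\mathcal C$ contains infinitely many degenerate solutions.
\end{corollary}

The proof of Theorem \ref{th2} uses only that $u$ is a subsolution, and so it applies to other nonlinearities.

\begin{theorem}\label{th3}
Assume \eqref{cond}. Let $f\in C^2([0,\infty))$ be positive. Suppose that for large $t$ we have $f'>0$, $f''>0$ and $\log f'$ is convex, and that $ff''/(f')^2\to1$ as $t\to\infty$. There is $C=C(n,s,f)$ such that every non-negative solution of \eqref{dir} with $f(u)$ in place of $e^u$ satisfies
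$$\int_\Omega(\lambda f'(u))_+^{\frac n{2s}}dx\le C\big(\ind(u)+\lambda^{\frac n{2s}}|\Omega|\big),\qquad f'(\|u\|_{L^\infty})\le Ce^{C\ind(u)}.$$
Here $\ind(u)$ refers to the potential $\lambda f'(u)$.
\end{theorem}

For example, $f(t)=e^{(1+t)^a}$ with $a\ge1$ gives $\|u\|_{L^\infty}\le C(1+\ind(u))^{1/a}$. We do not treat general convex nonlinearities. For $s<1$ we also do not discuss the optimality of the rates, or the necessity of \eqref{cond} in Theorem \ref{th2}.

Let us describe the strategy. The natural length at a point $x$ is $\rho(x)=e^{-u(x)/2s}$. By the maximal theorem, most of the measure $e^{\frac n{2s}u}dx=\rho^{-n}dx$ is carried by points where $e^u$ is comparable to its maximal function. At each such point, a mean value inequality and Jensen's inequality produce an unstable direction of size $\rho(x)$, taken from a fixed finite list of profiles. This is where \eqref{cond} enters. These directions overlap and live at all scales, so we do not count them. Instead we show that they satisfy a Bessel inequality, which bounds from below the sum of the Birman-Schwinger eigenvalues larger than one. The CLR inequality itself bounds the size of those eigenvalues, and a lower bound on their number follows.

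Lower bounds for the number of negative eigenvalues of general Schr\"odinger operators were obtained by Fefferman-Phong \cite{Fe} and Grigor'yan-Netrusov-Yau \cite{GNY}, using disjointly supported test functions. Song \cite{So} proved linear bounds in terms of the index for minimal hypersurfaces. The averaging of trial states used here is modelled on the coherent state method of semiclassical analysis, and choosing a radius by means of the maximal function is a device of Hedberg \cite{He}.

Section 2 contains the mean value inequality and its first consequences. In Section 3 we construct the unstable directions and bound the critical integral on the set of good points. The theorems are proved in Section 4.

\bigskip
\begin{center}Notations:\end{center}
\begin{enumerate}
\item[$B_R(x)$] \quad the open ball of center $x$ and radius $R$; $B_R=B_R(0)$.
\item[$A,\Lambda$] \quad the constants $A_{n,s},\Lambda_{n,s}$.
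\item[$p,q$] \quad $p=\frac n{2s}$ and $q=\frac{2n}{n+2s}$, so that $1<q<p$.
\item[$\gamma$] \quad $\min\{2,\sqrt{A/\Lambda}\}$, so that $\gamma>1$ and $\gamma^2\Lambda\le A$.
\item[$\sigma_n$] \quad the measure of the unit sphere of $\Rn$.
\item[$G$] \quad the fundamental solution of $\fl$, $G(y)=\frac{2s}{A\sigma_n}|y|^{2s-n}$.
\item[$\M,\M_q$] \quad the centered maximal operator, and $\M_qg=(\M|g|^q)^{1/q}$.
\item[$\zeta$] \quad a fixed function in $C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$.
\item[$C$] \quad a constant depending only on $n,s$, unless stated otherwise.
\end{enumerate}

\section{Preliminary estimates}
From now on \eqref{cond} is in force. We work in one of two situations.
\begin{itemize}
\item[(E)] $u$ is a solution of \eqref{eq}.
\item[(D)] $\Omega$ is bounded and open, $0\le u\in\Dm(\Omega)\cap L^\infty$, and
$$\E(u,\vp)\le\gamma\int e^u\vp\,dx\quad\text{for all }0\le\vp\in\Dm(\Omega).$$
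\end{itemize}
In case (D), $u$ is extended by zero, so $e^u=1$ outside $\Omega$. In both cases the index refers to the form \eqref{Q}. For a kernel $\varrho$ we write $\varrho_R=R^{-n}\varrho(\cdot/R)$.

\begin{lemma}\label{mean}
There is a bounded radial probability density $\varrho$ such that, at every Lebesgue point $x$ of $u$ and for every $R>0$,
\begin{equation}\label{mv}
u(x)\le(\varrho_R*u)(x)+\gamma\int_{B_R(x)}G(x-y)e^{u(y)}dy.
\end{equation}
In case {\rm(E)}, $\varrho$ is supported in $B_1$. In case {\rm(D)}, $\varrho=|B_1|^{-1}\mathbf 1_{B_1}$ if $s=1$, and $\varrho$ is comparable to $(1+|y|)^{-n-2s}$ if $s<1$.
\end{lemma}

\begin{proof}
We may take $x=0$.

\emph{Case} (E). Fix a radial probability density $\varrho\in C_c^\infty(B_1)$. For $0<\ve<R$ let $\psi=G*\varrho_\ve-G*\varrho_R$, so that $\fl\psi=\varrho_\ve-\varrho_R$. Since $s\le1$ and $n>2s$, the function $G$ is subharmonic in the classical sense away from the origin. Its spherical means around a point $y\notin B_R$ are therefore non-decreasing for radii less than $R$. Hence $\psi\le0$ outside $B_R$.

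We test \eqref{eq} with $\psi\,\zeta(\cdot/T)$ and let $T\to\infty$. If $s=1$, then $\psi$ has compact support and the cut-off plays no role. Let $s<1$. The moments of $\varrho_\ve-\varrho_R$ of order $0$ and $1$ vanish, so $|D^j\psi(y)|\le C_{j,R}|y|^{2s-n-2-j}$ for large $|y|$. By scaling,
$$\big|\fl\big(\psi(1-\zeta(\cdot/T))\big)(y)\big|\le C_RT^{2s-2}(T+|y|)^{-n-2s},$$
and the integral of this against $|u|$ tends to zero. In both cases we obtain
$$\int u\,(\varrho_\ve-\varrho_R)\,dy\le\int_{B_R}e^u\,(G*\varrho_\ve)\,dy.$$
Since $G*\varrho_\ve\le CG$, letting $\ve\to0$ gives \eqref{mv}.

\emph{Case} (D). First we note that
\begin{equation}\label{kato}
\E(u,\vp)\le\gamma\int e^u\vp\,dy
\end{equation}
for every non-negative Lipschitz function $\vp$ with compact support in $\Rn$. To see this, use $\vp\,\theta_\ve\in\Dm(\Omega)$ as a test function, where $\theta_\ve=\min\{u/\ve,1\}$. For $s=1$, drop the non-negative term $\vp\nabla u\cdot\nabla\theta_\ve$ and let $\ve\to0$. For $s<1$, the numerator in $\E(u,\vp\theta_\ve)$ is at least $-|u(y)-u(z)||\vp(y)-\vp(z)|$, and its limit is at least $(u(y)-u(z))(\vp(y)-\vp(z))$. So Fatou's lemma applies.

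Let $\tilde G$ be the $C^{1,1}$ function equal to $G$ outside $B_1$ and to a radial paraboloid in $B_1$, and put $\varrho=\fl\tilde G$. If $s=1$, then $\varrho=|B_1|^{-1}\mathbf 1_{B_1}$. If $s<1$, then $\varrho$ is continuous and positive with integral one, by \cite[Section 2.2]{Si}. It is comparable to $(1+|y|)^{-n-2s}$, because
$$\varrho(y)=c_{n,s}\int_{B_1}\frac{(G-\tilde G)(z)}{|y-z|^{n+2s}}dz\quad\text{for }|y|>1.$$
Set $\tilde G^R=R^{2s-n}\tilde G(\cdot/R)$. For $\ve<R$ we have $0\le\tilde G^\ve-\tilde G^R\le G\mathbf 1_{B_R}$ and $\fl(\tilde G^\ve-\tilde G^R)=\varrho_\ve-\varrho_R$. Use this function in \eqref{kato} and let $\ve\to0$.
\end{proof}

We shall often combine \eqref{mv} with Jensen's inequality
\begin{equation}\label{jensen}
\varrho_R*u\le\log(\varrho_R*e^u).
\end{equation}
The next lemma provides the usual almost optimal functions for Hardy's inequality.

\begin{lemma}\label{hardy}
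For $R\ge1$ there is $H_R\in C_c^\infty(B_{2R})$ such that $H_R^2=|y|^{2s-n}$ for $1\le|y|\le R$ and
$$[H_R]^2\le\sigma_n(\Lambda\log R+C).$$
\end{lemma}

\begin{proof}
Let $b=\frac{n-2s}2$, $\eta=\zeta(\cdot/R)-\zeta(2\,\cdot)$ and $H_R=|y|^{-b}\eta$. The ground state representation \cite[Proposition 4.1]{FLS} gives $[H_R]^2=\Lambda\int\eta^2|y|^{-n}dy+N(\eta)^2$, where
$$N(\eta)^2=\frac{c_{n,s}}2\int_{\Rn}\int_{\Rn}\frac{(\eta(y)-\eta(z))^2}{|y-z|^{n+2s}}\frac{dy\,dz}{|y|^b|z|^b}.$$
For $s=1$ the same identity holds with $N(\eta)^2=\int|y|^{2-n}|\nabla\eta|^2$. The seminorm $N$ is invariant under dilations and $N(\zeta)<\infty$, so $N(\eta)\le2N(\zeta)$. Finally, $\int\eta^2|y|^{-n}\le\sigma_n\log(4R)$.
\end{proof}

Since $\frac p{p-1}=\frac n{n-2s}$, H\"older's inequality gives, for $0<r<R$,
\begin{equation}\label{holder}
\int_{B_R(x)\setminus B_r(x)}G(x-y)e^{u(y)}dy\le C\Big(\int_{B_R(x)}e^{pu}dy\Big)^{\frac1p}\Big(\log\frac Rr\Big)^{1-\frac1p}.
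\end{equation}
As a consequence, the integral of $e^{pu}$ controls the height of $u$ linearly.

\begin{lemma}\label{height}
Let $x$ be a Lebesgue point of $u$ such that $u\le u(x)+2$ a.e.\ in $B_1(x)$. Then
$$u(x)\le C\omega,\qquad\text{where}\quad\omega=1+\int_{B_1(x)}e^{pu}dy+\big((\varrho*e^u)(x)\big)^p.$$
\end{lemma}

\begin{proof}
We may assume that $M=u(x)>0$. Let $r=e^{-M/2s}$. Then $\int_{B_r(x)}G(x-y)e^{u(y)}dy\le Cr^{2s}e^M=C$. By \eqref{mv} with $R=1$, \eqref{jensen} and \eqref{holder},
$$M\le\tfrac1p\log\omega+C+C\omega^{\frac1p}M^{1-\frac1p}.$$
Young's inequality completes the proof.
\end{proof}

To include unbounded solutions in Theorem \ref{th1} we need the following qualitative fact. For stable solutions in an energy class, such boundedness is proved in \cite{X}.

\begin{lemma}\label{bounded}
In case {\rm(E)}, if $\ind(u;U)<\infty$, then $u$ is locally bounded from above in $U$.
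\end{lemma}

\begin{proof}
Let $f_1,\dots,f_m\in C_c^\infty(U)$ span a maximal negative subspace, with $Q_u(f_i,f_j)=-\delta_{ij}$. The form $Q_u$ is non-negative on the $Q_u$-orthogonal complement of this subspace. So for $\vp\in C_c^\infty(U)$,
$$Q_u(\vp)\ge-\sum_iQ_u(\vp,f_i)^2\ge-C_u\Big(\int(1+e^u)|\vp|\Big)^2\ge-C_u\int_{\operatorname{supp}\vp}(1+e^u)\int(1+e^u)\vp^2.$$
Together with Poincar\'e's inequality, this shows that each $x_0\in U$ is the center of a small ball, compactly contained in $U$, in which $\int e^u\vp^2\le\sqrt\gamma\,[\vp]^2$ for all test functions. After a translation and the scaling $u\mapsto u(r\,\cdot)+2s\log r$, we may assume that this ball is $B_4$.

For $x\in B_2$ and $0<r<1$, take $\vp=H_{1/r}((\cdot-x)/r)$. Lemma \ref{hardy} gives
$$\gamma\int_{B_1(x)\setminus B_r(x)}G(x-y)e^{u(y)}dy\le2s\theta\log\frac1r+C,\qquad\theta:=\gamma^{3/2}\frac\Lambda A<1.$$
Let $g=\M(e^u\mathbf 1_{B_3})$. By \eqref{mv}, for a.e.\ $x\in B_2$,
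$$u(x)\le C_u+2s\theta\log\frac1r+Cr^{2s}g(x).$$
Choosing $r^{-2s}=2+g(x)$, we find $e^u\le C_u(1+g)^\theta$ a.e.\ in $B_2$.

Since $x_0$ is arbitrary, the weak $L^1$ bound for $\M$ gives $e^u\in L^t_{\rm loc}(U)$ for some $t>1$. The $L^t$ bound for $\M$ then improves $t$ to $t/\theta$. After finitely many steps $t>p$, and \eqref{mv} shows that $u$ is locally bounded from above.
\end{proof}

\section{Critical integrability}
For a Lebesgue point $x$ of $u$ and $\Phi\in C_c^\infty(\Rn)$ we set
$$\rho(x)=e^{-\frac{u(x)}{2s}},\qquad\Phi_x(y)=\rho(x)^{-\frac{n-2s}2}\,\Phi\Big(\frac{y-x}{\rho(x)}\Big).$$
Note that $[\Phi_x]=[\Phi]$ and $e^{pu(x)}=\rho(x)^{-n}$. In case (D), $P$ denotes the $\E$-orthogonal projection onto $\Dm(\Omega)$. In case (E), $P$ is the identity. We put $\delta=\frac{\gamma-1}3$.

\begin{lemma}\label{good}
For every $K\ge1$ there are numbers $L,M_0\ge1$ and a finite set $\mathcal F\subset C_c^\infty(B_L)$ of functions with $[\Phi]=1$, all depending only on $n,s,K$, with the following property. Let $x$ be a Lebesgue point of $u$, and consider the condition
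\begin{equation}\label{goodc}
\Big(\fint_{B_r(x)}e^{qu}dy\Big)^{\frac1q}\le Ke^{u(x)}.
\end{equation}
In case {\rm(E)}, assume \eqref{goodc} for $0<r\le L\rho(x)$. In case {\rm(D)}, assume \eqref{goodc} for all $r>0$, and also $u(x)\ge M_0$. Then for some $\Phi\in\mathcal F$,
\begin{equation}\label{unst}
\int_{B_{L\rho(x)}(x)}e^u(P\Phi_x)^2dy\ge1+\delta.
\end{equation}
\end{lemma}

A point satisfying these assumptions will be called \emph{$K$-good}.

\begin{proof}
Let $M=u(x)$ and $v(y)=u(x+\rho(x)y)-M$. In the new variable \eqref{goodc} reads $(\fint_{B_r}e^{qv})^{1/q}\le K$, and \eqref{mv} becomes
\begin{equation}\label{mv0}
0\le\int\varrho_Rv\,dy+\gamma\int_{B_R}Ge^vdy.
\end{equation}
Let $k=k(n,s,K)$ be a large integer, to be fixed below, and put $R=2^k$ and $L=2R^2$. The set $\mathcal F$ consists of the normalizations of $H_R$ and of $\zeta(\cdot/2^j)$ for $0\le j\le2k$.

\smallskip
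\emph{Step 1. There is $\Phi\in\mathcal F$ with $\int e^v\Phi^2\ge1+2\delta$.}

Suppose first that $\int_{B_{2^j}}e^v\ge2[\zeta]^2\,2^{j(n-2s)}$ for some $0\le j\le2k$. Since $[\zeta(\cdot/2^j)]^2=2^{j(n-2s)}[\zeta]^2$ and $2\ge1+2\delta$, the normalization of $\zeta(\cdot/2^j)$ has the required property.

Otherwise $\fint_{B_{2^j}}e^v\le C2^{-2sj}$ for $0\le j\le2k$. We claim that
\begin{equation}\label{avg}
\int\varrho_Re^vdy\le CKR^{-2s}.
\end{equation}
If $\varrho$ is supported in $B_1$, this follows from the bound with $j=k$. In the remaining case \eqref{goodc} is available at all radii, and
$$\int\varrho_Re^vdy\le C\sum_{j\ge k}2^{-2s(j-k)}\fint_{B_{2^j}}e^vdy\le CR^{-2s}+CK\sum_{j>2k}2^{-2s(j-k)}\le CKR^{-2s}.$$
This proves \eqref{avg}. By \eqref{mv0}, Jensen's inequality and \eqref{avg},
$$\gamma\int_{B_R}Ge^vdy\ge2s\log R-\log(CK).$$
Also $\int_{B_1}Ge^v\le CK$ by \eqref{goodc}. Recalling that $G=\frac{2s}{A\sigma_n}|y|^{2s-n}$, we get
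$$\int e^vH_R^2\,dy\ge\int_{B_R\setminus B_1}e^v|y|^{2s-n}dy\ge\sigma_n\Big(\frac A\gamma\log R-CK\Big).$$
We have $A/\gamma\ge\gamma\Lambda=(1+3\delta)\Lambda$. So by Lemma \ref{hardy} we can fix $k$ so large that the right-hand side is at least $(1+2\delta)[H_R]^2$. This completes Step 1, and with it the proof in case (E).

\smallskip
\emph{Step 2. The boundary is negligible in case {\rm(D)}.}

In this step $C$ may depend on $K$, but not on $M$. We keep the names $\Omega$ and $P$ for the rescaled set and projection. The function $w=v+M\ge0$ belongs to $\Dm(\Omega)$ and satisfies $\E(w,\vp)\le\gamma\int e^v\vp$ for $0\le\vp\in\Dm(\Omega)$.

By \eqref{goodc} we have $\int\varrho_Lv_+\le\int\varrho_Le^v\le C$ and $\int_{B_L}Ge^v\le C$. Thus \eqref{mv0}, with $L$ in place of $R$, gives
\begin{equation}\label{L1}
\int\varrho_L|v|\,dy\le C.
\end{equation}
Let $\Phi$ be the function found in Step 1, and let $\chi=(1-2w/M)_+$. Then $0\le\chi\le\min\{1,2|v|/M\}$, and both $\Phi(1-\chi)$ and $\Phi^2(1-\chi)$ belong to $\Dm(\Omega)$. Hence
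$$\E(w,\Phi^2(1-\chi))\le\gamma\int e^v\Phi^2dy\le C.$$
The function $\fl(\Phi^2)$ has integral zero and is bounded in absolute value by $C\varrho_L$. So \eqref{L1} gives
$$|\E(w,\Phi^2)|=\Big|\int v\,\fl(\Phi^2)\,dy\Big|\le C.$$
Subtracting, we obtain $-\E(w,\Phi^2\chi)\le C$.

Now write $w=\frac M2(1-\chi)+(w-\frac M2)_+$. The functions $(w-\frac M2)_+$ and $\Phi^2\chi$ are non-negative and their product vanishes, so their $\E$-product is non-positive. It follows that
$$\E(\chi,\Phi^2\chi)\le\frac CM.$$
For $s<1$ we have the identity
$$[\Phi\chi]^2=\E(\chi,\Phi^2\chi)+\frac{c_{n,s}}2\int_{\Rn}\int_{\Rn}\chi(y)\chi(z)\frac{(\Phi(y)-\Phi(z))^2}{|y-z|^{n+2s}}\,dydz,$$
and for $s=1$ the last term is replaced by $\int\chi^2|\nabla\Phi|^2$. In either case that term is at most $C\int\chi\varrho_L$, which is at most $C/M$ by \eqref{L1}. Therefore $[\Phi\chi]^2\le C/M$.

Let $h=\Phi-P\Phi$. Since $\Phi(1-\chi)\in\Dm(\Omega)$, we have $[h]\le[\Phi\chi]\le CM^{-1/2}$. The exponent $q$ is dual to the Sobolev exponent $\frac{2n}{n-2s}$. So by \eqref{goodc} and Sobolev's inequality,
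$$\int_{B_L}e^v(P\Phi)^2dy\ge\int e^v\Phi^2dy-2\|e^v\Phi\|_{L^q}\|h\|_{L^{\frac{2n}{n-2s}}}\ge1+2\delta-CM^{-1/2}.$$
For $M\ge M_0(n,s,K)$ this is at least $1+\delta$, which is \eqref{unst} after scaling back.
\end{proof}

The functions $\Phi_x$ satisfy a Bessel inequality, however irregular the function $\rho$ may be.

\begin{lemma}\label{bessel}
For every $\Phi\in C_c^\infty(\Rn)$ there is $C_\Phi=C(n,s,\Phi)$ such that
$$\int_{\Rn}\E(f,\Phi_x)^2\,e^{pu(x)}dx\le C_\Phi[f]^2\quad\text{for all }f\in\Dm(\Rn).$$
\end{lemma}

\begin{proof}
Let $g=(-\Delta)^{s/2}f$ and $\Psi=(-\Delta)^{s/2}\Phi$. Then $\|g\|_{L^2}=[f]$ and $|\Psi(y)|\le C_\Phi(1+|y|)^{-n-s}$. Hence
$$|\E(f,\Phi_x)|=\rho(x)^{-\frac n2}\Big|\int g(y)\Psi\Big(\frac{y-x}{\rho(x)}\Big)dy\Big|\le C_\Phi\,\rho(x)^{\frac n2}\,\M g(x).$$
Since $e^{pu(x)}=\rho(x)^{-n}$, the claim follows from the boundedness of $\M$ on $L^2$.
\end{proof}

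We can now prove the main estimate of this section.

\begin{proposition}\label{key}
Let $X$ be a measurable set of $K$-good points. Let $B$ be a ball which contains $B_{L\rho(x)}(x)$ for all $x\in X$, and on which $e^u$ is bounded. Put $U=B$ in case {\rm(E)} and $U=\Omega$ in case {\rm(D)}. Then
$$\int_Xe^{pu}dx\le C(n,s,K)\,\ind(u;U)^{1-\frac1p}\Big(\int_{B\cap U}e^{pu}dx\Big)^{\frac1p}.$$
\end{proposition}

\begin{proof}
Let $V=e^u\mathbf 1_{B\cap U}$ and $m=\ind(u;U)$. The form $\int Vf^2$ defines a compact non-negative operator on the Hilbert space $(\Dm(U),\E)$. Let $\kappa_1\ge\kappa_2\ge\dots$ be its eigenvalues, and let $f_j$ be corresponding $\E$-orthonormal eigenfunctions.

Since $V\le e^u$, at most $m$ of the $\kappa_j$ are larger than one. Applying \eqref{CLR} to $V/t$, we see that at most $Ct^{-p}\|V\|_{L^p}^p$ of them are larger than $t$. Thus
\begin{equation}\label{kappa}
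\kappa_j\le Cj^{-\frac1p}\|V\|_{L^p},\qquad\sum_{j\le m}\kappa_j\le Cm^{1-\frac1p}\|V\|_{L^p},
\end{equation}
where we used $p>1$.

Let $x\in X$, and let $\Phi\in\mathcal F$ be given by Lemma \ref{good}. The function $f=P\Phi_x$ belongs to $\Dm(U)$, and it satisfies $[f]\le1$ and $\int Vf^2\ge1+\delta$. Moreover $\E(f_j,f)=\E(f_j,\Phi_x)$. Expanding $f$ in eigenfunctions, we get
$$\delta\le\int Vf^2-[f]^2\le\sum_{j\le m}\kappa_j\,\E(f_j,\Phi_x)^2.$$
Therefore, for every $x\in X$,
$$\delta\le\sum_{\Phi\in\mathcal F}\sum_{j\le m}\kappa_j\,\E(f_j,\Phi_x)^2.$$
Multiply by $e^{pu(x)}$ and integrate over $X$. Lemma \ref{bessel} gives
$$\delta\int_Xe^{pu}dx\le\Big(\sum_{\Phi\in\mathcal F}C_\Phi\Big)\sum_{j\le m}\kappa_j,$$
and we conclude by \eqref{kappa}.
\end{proof}

The points that are not good will be handled by the following remark. Since $q<p$, the operator $\M_q$ is bounded on $L^p$. So for $g\in L^p(\Rn)$,
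\begin{equation}\label{bad}
\int_{\{\M_qg>Ke^u\}}e^{pu}dx\le K^{-p}\int(\M_qg)^pdx\le C_1K^{-p}\int|g|^pdx,
\end{equation}
where $C_1=C_1(n,s)$ does not depend on $K$.

\section{Proof of the main theorems}
We write $\omega(E)=\int_Ee^{pu}dx$. Null sets of non-Lebesgue points are discarded without mention.

\subsection{Entire solutions}

\begin{proof}[Proof of Theorem \ref{th1}]
The first inequality in \eqref{main} is \eqref{CLR}. For the second we may assume that $m=\ind(u;B_{2R})$ is finite. Fix $R'<2R$. By Lemma \ref{bounded}, $e^u$ is bounded on $B_{R'}$.

We claim that for every $\ve>0$ there is $C_\ve=C(n,s,\ve)$ such that
\begin{equation}\label{abs}
\omega(B_r(z))\le\ve\,\omega(B_{2r}(z))+C_\ve(1+m)\quad\text{whenever }B_{2r}(z)\subset B_{R'}.
\end{equation}
Choose $K$ with $C_1K^{-p}\le\ve/2$, let $L$ be as in Lemma \ref{good}, and put $B=B_{2r}(z)$. The points of
$$X=\big\{x\in B_r(z):\ \M_q(e^u\mathbf 1_B)(x)\le Ke^{u(x)},\ \ L\rho(x)\le r\big\}$$
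are $K$-good, and $B_{L\rho(x)}(x)\subset B$ for each of them. Where $L\rho>r$ we have $e^{pu}<(L/r)^n$. Hence, by \eqref{bad} and Proposition \ref{key},
$$\omega(B_r(z))\le\frac\ve2\,\omega(B)+L^n|B_1|+C_\ve m^{1-\frac1p}\omega(B)^{\frac1p}.$$
Young's inequality gives \eqref{abs}.

Let $S<\infty$ be the supremum of $\omega(B_r(z))$ over all balls with $B_{2r}(z)\subset B_{R'}$. Such a ball is covered by $N=N(n)$ balls $B_{r/4}(z_i)$ with $z_i\in B_r(z)$. As $B_r(z_i)\subset B_{R'}$, we have $\omega(B_{r/2}(z_i))\le S$. So \eqref{abs} gives $S\le N\ve S+NC_\ve(1+m)$. Taking $\ve=\frac1{2N}$ and letting $R'\to2R$, we obtain \eqref{main}.

Next we prove the upper bound in \eqref{main2}. Choose a Lebesgue point $x\in B_R$ at which $u(x)+2s\log(R-|x|)$ is within $\frac12$ of its essential supremum over $B_R$. Put $d=(R-|x|)/2$. Then $u\le u(x)+\frac12+2s\log2\le u(x)+2$ a.e.\ in $B_d(x)$. We apply Lemma \ref{height} to the solution $u(x+d\,\cdot)+2s\log d$ at the origin. Since $\varrho$ is bounded and supported in $B_1$, this gives
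$$u(x)+2s\log d\le C(1+\omega(B_R)).$$
The bound follows from the choice of $x$ and \eqref{main}.

Finally we prove the lower bound in \eqref{main2}. We may assume that the index is finite in every ball, so that $u$ is locally bounded from above. Fix a Lebesgue point $x$ and let $\omega_R=\omega(B_R(x))$. By H\"older's inequality, $(\varrho_R*e^u)(x)\le CR^{-2s}\omega_R^{1/p}$. Then \eqref{mv}, \eqref{jensen} and \eqref{holder} give, for $R>1$,
$$2s\log R\le C_{u,x}+\tfrac1p\log\omega_R+C\omega_R^{\frac1p}(\log R)^{1-\frac1p}.$$
Hence $\omega_R\ge c(n,s)\log R$ for all large $R$. Together with \eqref{main}, this completes the proof.
\end{proof}

\subsection{The Dirichlet problem}
Theorems \ref{th2} and \ref{th3} both follow from the next statement.

\begin{proposition}\label{sub}
In case {\rm(D)}, with $m=\ind(u;\Omega)$, we have
$$\omega(\Omega)\le C(m+|\Omega|)\qquad\text{and}\qquad\|u\|_{L^\infty}\le C(1+m).$$
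\end{proposition}

\begin{proof}
Choose $K$ with $C_1K^{-p}\le\frac12$, and let $M_0$ be the constant of Lemma \ref{good} for $K+1$. Since $e^u\le e^u\mathbf 1_\Omega+1$ and $e^u\ge1$, the points of
$$X=\big\{x\in\Omega:\ \M_q(e^u\mathbf 1_\Omega)(x)\le Ke^{u(x)},\ \ u(x)\ge M_0\big\}$$
are $(K+1)$-good. By \eqref{bad} and Proposition \ref{key}, applied with a large ball $B\supset\Omega$,
$$\omega(\Omega)\le\tfrac12\omega(\Omega)+e^{pM_0}|\Omega|+Cm^{1-\frac1p}\omega(\Omega)^{\frac1p}.$$
The first estimate follows from Young's inequality.

For the second estimate we localize this argument. Let $\omega^*=\sup_z\omega(B_1(z))$, which is finite. Choose $z$ with $\omega(B_1(z))\ge\omega^*/2$, and put $B=B_2(z)$. Covering by unit balls, we find $C_2=C_2(n,s)$ such that $\omega(B)\le C_2\omega^*$ and
\begin{equation}\label{far}
\Big(\fint_{B_r(x)}e^{qu}\Big)^{\frac1q}\le C_2(\omega^*)^{\frac1p}\quad\text{for all }x\in\Rn,\ r\ge1.
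\end{equation}
Given $K$, let $L$ and $M_0$ be as in Lemma \ref{good}, and let $M_1=\max\{M_0,2s\log L\}$. Consider
$$X=\big\{x\in B_1(z):\ \M_q(e^u\mathbf 1_B)(x)\le Ke^{u(x)},\ \ C_2(\omega^*)^{\frac1p}\le Ke^{u(x)},\ \ u(x)\ge M_1\big\}.$$
For $x\in X$, the first condition gives \eqref{goodc} when $r\le1$, and the second gives it when $r\ge1$. So $x$ is $K$-good. Also $L\rho(x)\le1$, so that $B_{L\rho(x)}(x)\subset B$. By \eqref{bad} and Proposition \ref{key},
$$\frac{\omega^*}2\le K^{-p}\big(C_1C_2+C_2^p|B_1|\big)\omega^*+e^{pM_1}|B_1|+C(n,s,K)\,m^{1-\frac1p}(\omega^*)^{\frac1p}.$$
Fixing $K=K(n,s)$ large, we deduce that $\omega^*\le C(1+m)$.

Now take a Lebesgue point $x$ with $u(x)\ge\|u\|_{L^\infty}-1$. By \eqref{far} and the decay of $\varrho$, we have $(\varrho*e^u)(x)\le C(\omega^*)^{1/p}$. Lemma \ref{height} then gives $u(x)\le C(1+\omega^*)\le C(1+m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
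By the maximum principle $u\ge0$. The function $u(\lambda^{-1/2s}\,\cdot)$ is in case (D) for the set $\lambda^{1/2s}\Omega$, and it has the same index as $u$. So Proposition \ref{sub} gives \eqref{dir2} and the second inequality in \eqref{dir1}. The first one is \eqref{CLR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Choose $t_0>0$ such that on $[t_0,\infty)$ we have $f'>0$, $f''>0$ and $ff''\le\gamma(f')^2$, and $\log f'$ is convex. Let
$$F(t)=\log\frac{f'(\max\{t,t_0\})}{f'(t_0)},\qquad z=F(u),\qquad\mu=\lambda f'(t_0),\qquad\Omega'=\{x\in\Omega:u(x)>t_0\}.$$
The function $F$ is convex, non-decreasing and locally Lipschitz, with $F(0)=0$. Since $f(u)$ is bounded, $u$ is continuous in $\Omega$, and so $\Omega'$ is open. If it is empty there is nothing to prove.

The function $z\ge0$ belongs to $\Dm(\Omega)$ and vanishes everywhere in $\Omega\setminus\Omega'$. Its quasi-continuous representative therefore vanishes quasi-everywhere outside $\Omega'$, and $z\in\Dm(\Omega')$ by \cite[Theorem 9.1.3]{AH}. By Kato's inequality for convex functions, in $\Omega'$ we have weakly
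$$\fl z\le F'(u)\,\lambda f(u)=\lambda\frac{f(u)f''(u)}{f'(u)}\le\gamma\lambda f'(u)=\gamma\mu e^z.$$
Since $\mu e^z=\lambda f'(u)$ in $\Omega'$, the index of the potential $\mu e^z$ in $\Omega'$ is at most $\ind(u)$. We apply Proposition \ref{sub} to $z(\mu^{-1/2s}\,\cdot)$ and get
$$\int_{\Omega'}(\lambda f'(u))^pdx\le C(\ind(u)+\mu^p|\Omega|),\qquad\|F(u)\|_{L^\infty}\le C(1+\ind(u)).$$
As $f'$ is bounded on $[0,t_0]$, both assertions follow.
\end{proof}

\subsection{Degenerate solutions}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $G_\Omega$ be the Green operator and $S_t$ the semigroup of $\fl$ in $\Omega$. We have $G_\Omega=\int_0^\ve S_t\,dt+S_\ve G_\Omega$. The first term has norm at most $\ve$ on $L^\infty(\Omega)$. The second is compact on $L^\infty(\Omega)$, because $G_\Omega$ is compact on $L^2(\Omega)$ and $S_\ve$ maps $L^2$ into $L^\infty$. So $G_\Omega$ is compact on $L^\infty(\Omega)$.

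By \cite[Theorem 3.2]{Ra}, applied to the equation $u=\lambda G_\Omega e^u$, the set $\mathcal C$ is unbounded in $[0,\infty)\times L^\infty(\Omega)$. Testing \eqref{dir} with a non-negative first eigenfunction shows that $\lambda$ is bounded on $\mathcal C$. Hence $\|u\|_{L^\infty}$ is unbounded on $\mathcal C$, and by \eqref{dir2} so is the index.

The $k$-th eigenvalue of $\fl-\lambda e^u$ is a continuous function on the connected set $\mathcal C$. It is positive at $(0,0)$ and negative wherever $\ind(u)\ge k$. So it vanishes at some $(\lambda_k,u_k)\in\mathcal C$. There $\ind(u_k)\le k-1$, and \eqref{dir2} gives $\|u_k\|_{L^\infty}\le Ck$. Since zero has finite multiplicity as an eigenvalue, infinitely many of the pairs $(\lambda_k,u_k)$ are distinct.
\end{proof}

\end{document}
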